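# The minimum number of Radon pairs in an antipodal cover of the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frick and Wellner proved that every antipodal cover of $S^d$ realizes at least one Radon pair of any point configuration in $\mathbb R^{d-1}$. We determine the exact minimum number of realized Radon pairs of each size, for configurations in $\mathbb R^{k-1}$ and every $k\le d$. It equals the number of Radon pairs of that size among $d+1$ points in general position. The bounds also hold for continuous maps. We prove a counting version of Soberón's selection-structure and Tverberg-type extensions as well. The main tool is a lower bound for the face numbers of an arbitrary pair of simplicial cell complexes in terms of cup products.

## 1. Introduction

A *Fan cover* of $S^d$ is a family of closed sets $A_1,\dots,A_m\subset S^d$ such that $A_a\cap(-A_a)=\varnothing$ for all $a$ and $\bigcup_a(A_a\cup -A_a)=S^d$.

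Let $\Delta$ be the simplex with vertex set $[m]$, and let $\Delta_S$ be its face spanned by $S$. Given a Fan cover and a continuous map $h\colon\Delta\to\mathbb R^{k-1}$, a *solution* is an unordered pair $\{S,T\}$ of disjoint subsets of $[m]$ with

$$h(\Delta_S)\cap h(\Delta_T)\ne\varnothing\qquad\text{and}\qquad \bigcap_{a\in S}A_a\cap\bigcap_{a\in T}(-A_a)\neq\varnothing .$$

Its *support* is $S\cup T$ and its *size* is $|S\cup T|$. If $h$ is affine and $x_a=h(a)$, the first condition says that $\{S,T\}$ is a Radon pair for $x_1,\dots,x_m$.

### Previous results

Fan [Fa] proved that every Fan cover has indices $a_0<\dots<a_d$ with $\bigcap_j(-1)^jA_{a_j}\ne\varnothing$. Živaljević [Ž] extended the labeling form of this theorem to oriented matroids.

The main theorem of Frick and Wellner [FW, Theorems 1.2 and 2.5] says that **a solution exists when $k=d$**, and hence whenever $k\le d$. Fan's theorem is the case of points on the moment curve. Soberón [So, Theorems 3 and 5] extended the affine statement to many covers governed by a selection structure, and to $(\mathbb Z/p)^\ell$-actions, where Tverberg partitions replace Radon pairs.

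These theorems guarantee one solution. For labelings of $d$-dimensional total spaces of sphere bundles, Panina and Živaljević [PŽ, Theorems 2 and 3] found at least $d-k+1$ alternating $k$-simplices, provided the $k$th power of the Stiefel–Whitney class is nonzero. They remark that the bound in their Theorem 2 "is clearly not sharp and leaves a lot of room for improvements".

### New results

Put

$$R(d,k,n)=\binom{d+1}{n+1}\sum_{i=k}^{n}\binom ni .$$

**Theorem A.** *Let $1\le k\le d$, let $A_1,\dots,A_m$ be a Fan cover of $S^d$, and let $h\colon\Delta\to\mathbb R^{k-1}$ be continuous. For every $n$ with $k\le n\le d$ there are at least $R(d,k,n)$ solutions of size $n+1$, and they have at least $\binom{d+1}{n+1}$ distinct supports.*

*These bounds are sharp. For every $m\ge d+1$ and every affine $h$ whose points $x_a$ are in general position, one Fan cover attains all of them and has no other solutions.*

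The case $k=d$ is the Frick–Wellner theorem, and there one solution is best possible. For $k<d$, Theorem A replaces existence by the exact minimum count. In particular there are at least $\binom{d+1}{k+1}$ solutions of size $k+1$, and a solution of this size survives if any $\binom{d+1}{k+1}-1$ supports are forbidden.

Theorem C in Section 5 strengthens Soberón's two theorems in the same way. Corollary 7 improves the Panina–Živaljević bound from $d-k+1$ to $\binom{d+1}{k+1}$.

All these results follow from one inequality. A *labeled complex* is a finite $\Delta$-complex whose vertices carry labels in $[m]$ that strictly increase along every cell. Different vertices may share a label. An $n$-cell $\sigma$ has a label set $I(\sigma)$ of size $n+1$, and each nonempty $J\subset I(\sigma)$ is the label set of a unique face $\sigma|J$. Any finite simplicial complex or simplicial cell complex becomes a labeled complex once its vertices are numbered. We write $f_n$ for the number of $n$-cells.

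**Theorem B.** *Let $K$ be a labeled complex, $L$ a subcomplex, $\Bbbk$ a field, $d\geq1$, and $\mu\in H_d(K;\Bbbk)$. Let $b_i$ be the rank of the pairing*

$$H^i(K,L;\Bbbk)\times H^{d-i}(K;\Bbbk)\to\Bbbk,\qquad(\alpha,\beta)\mapsto\langle\alpha\smile\beta,\mu\rangle .$$

*Then the following hold for $0\le n\le d$.*

*(a)* $\displaystyle f_n(K)-f_n(L)\ \ge\ \binom{d+1}{n+1}\sum_{i=0}^n\binom ni b_i .$

*(b) If $b_n\ge1$, the $n$-cells outside $L$ have at least $\binom{d+1}{n+1}$ distinct label sets.*

When $L=\varnothing$ and $K$ is a closed manifold, (a) follows from the inequalities of Novik and Swartz [NS] for Buchsbaum simplicial posets. We need the relative statement, and we need it without local hypotheses, since the nerve of a cover can be arbitrarily singular.

For arbitrary simplicial cell complexes, Avvakumov and Karasev [AK, Theorem 1.1], extending Bárány and Lovász [BL], showed that a nonzero mod 2 product of $l$ classes of positive degree forces $2^l$ cells in the degree $d$ of the product. Theorem B contains this bound, over every field. Indeed, for suitable $\mu$ we have $b_i\ge1$ whenever $i$ is the degree of a subproduct, and at most $\binom di$ of the $2^l$ subproducts have degree $i$.

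## 2. Proof of Theorem B

We encode cocycles by piecewise polynomials and recover cup products from them. This yields a large space of piecewise polynomials, each determined by one value per $n$-cell outside $L$. The encoding is motivated by the appearance of cohomology in the socles of face rings in [NS].

### 2.1. Cochains as piecewise polynomials

Represent $\mu$ by a cycle $\sum_\sigma\mu_\sigma\sigma$. We may assume that $K$ has a $d$-cell, so $m\geq d+1$. Throughout this section $\sigma$ denotes a $d$-cell.

Let $F=\Bbbk(\tau)$ be the field of rational functions in $\tau$. It is infinite, so we identify polynomials over $F$ with polynomial functions. For $c\in F$, write $c\to c_0$ if $c$ is regular at $\tau=\infty$ with value $c_0\in\Bbbk$. Write $c\sim c'$ if $c/c'\to1$.

Let $V=F^{d+1}$, with basis $\epsilon_0,\dots,\epsilon_d$ and determinant $[\,\cdot\,]\colon\bigwedge^{d+1}V\to F$. For $a\in[m]$ put

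$$u_a=\sum_{p=0}^d\tau^{ap}\epsilon_p .$$

By the Vandermonde determinant, any $d+1$ of these vectors form a basis. For $J\subset[m]$, let $V_J$ be the span of the $u_a$ with $a\in J$, and let $u_J$ be their wedge product in increasing order.

For each $\sigma$, define linear forms $\xi_{\sigma,a}$ and a polynomial $D_\sigma$ on $V$ by

$$y=\sum_{a\in I(\sigma)}\xi_{\sigma,a}(y)\,u_a,\qquad D_\sigma=[u_{I(\sigma)}]\prod_{a\in I(\sigma)}\xi_{\sigma,a}.$$

Call a family $(g_\sigma)$ of scalar-valued or vector-valued polynomials on $V$ *compatible* if $g_\sigma=g_{\sigma'}$ on $V_{I(\rho)}$ whenever $\rho$ is a common face of $\sigma$ and $\sigma'$.

For an $i$-cochain $\alpha$, put

$$\Phi^\alpha_\sigma(y)=\sum_{\substack{J\subset I(\sigma)\\|J|=i+1}}\alpha(\sigma|J)\Big(\prod_{a\in J}\xi_{\sigma,a}(y)\Big)u_J\ \in\ \textstyle\bigwedge^{i+1}V .$$

This is homogeneous of degree $i+1$ in $y$. It has two properties.

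**(P1)** If $\rho$ is a face of $\sigma$ and $y\in V_{I(\rho)}$, only the terms with $J\subset I(\rho)$ survive, and they depend only on $\rho$. Hence $\Phi^\alpha$ is compatible. If $\alpha$ vanishes on $L$ and $\rho\in L$, then $\Phi_\sigma^\alpha=0$ on $V_{I(\rho)}$.

**(P2)** Expanding $y$ in the basis $(u_a)_{a\in I(\sigma)}$ gives $y\wedge\Phi^\alpha_\sigma(y)=\Phi_\sigma^{\delta\alpha}(y)$. Hence $y\wedge\Phi_\sigma^\alpha(y)=0$ if $\alpha$ is a cocycle.

The next lemma is the standard localization formula for piecewise polynomials (compare Brion [Br]). We prove it for an arbitrary cycle.

**Lemma 1.** *If $(g_\sigma)$ is compatible and homogeneous of degree $e$, then $Q=\sum_\sigma\mu_\sigma g_\sigma/D_\sigma$ is a homogeneous polynomial of degree $e-d-1$. In particular, $Q=0$ if $e\le d$.*

*Proof.* For $|J|=d$, let $\eta_J(y)=[y\wedge u_J]$. These linear forms have distinct kernels $V_J$. If $I(\sigma)=\{a_0<\dots<a_d\}$ and $J=I(\sigma)\setminus\{a_p\}$, then

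$$\eta_J=(-1)^p[u_{I(\sigma)}]\,\xi_{\sigma,a_p}.$$

So the denominator of $Q$ divides $\prod_J\eta_J$. It suffices to show that $\eta_JQ$ restricts to zero on $V_J$ for each $J$.

Terms with $J\not\subset I(\sigma)$ restrict to zero. A term with $J=I(\sigma)\setminus\{a_p\}$ restricts to

$$(-1)^p\mu_\sigma\cdot\frac{g_\sigma}{\prod_{a\in J}\xi_{\sigma,a}}\bigg|_{V_J}.$$

By compatibility, the fraction depends only on $\rho=\sigma|J$. For fixed $\rho$, the coefficients $(-1)^p\mu_\sigma$ sum to the coefficient of $\rho$ in $\partial\mu$, which is zero. ∎

### 2.2. Recovering the cup product

**Lemma 2.** *Let $\alpha,\beta$ be $\Bbbk$-valued cocycles of degrees $i,j$, with $i+j\le d$. For $\zeta\in\bigwedge^{d-j}V$ put*

$$\Theta(y,\zeta)=\sum_\sigma\mu_\sigma\frac{[\zeta\wedge\Phi^\beta_\sigma(y)]}{D_\sigma(y)}\,\Phi^\alpha_\sigma(y).$$

*If $i+j<d$, then $\Theta=0$. If $i+j=d$, there is a scalar $c(\alpha,\beta)\in F$ with*

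$$\Theta(y,\zeta)=c(\alpha,\beta)\;y\wedge\zeta\qquad\text{and}\qquad c(\alpha,\beta)\to(-1)^i\langle\alpha\smile\beta,\mu\rangle .$$

*Proof.* By Lemma 1, $\Theta$ is a homogeneous polynomial of degree $i+j+1-d$ in $y$. By (P2),

$$y\wedge\Theta(y,\zeta)=0,\qquad \Theta(y,y\wedge\zeta')=0. \tag{1}$$

If $i+j<d$, then $\Theta$ does not depend on $y$. Its value lies in $\bigwedge^{i+1}V$ with $i+1\le d$, and its wedge with every vector is zero. So $\Theta=0$. From now on let $i+j=d$.

*Step 1: the form of $\Theta$.* The map $(v_0,\dots,v_i)\mapsto\Theta(v_0,v_1\wedge\dots\wedge v_i)$ is multilinear. By (1), it vanishes when two arguments coincide. It therefore equals $E(v_0\wedge\dots\wedge v_i)$ for an endomorphism $E$ of $\bigwedge^{i+1}V$.

By (1) and alternation, $v_p\wedge E(v_0\wedge\dots\wedge v_i)=0$ for every $p$. So every nonzero decomposable vector is an eigenvector of $E$. Two standard basis vectors of $\bigwedge^{i+1}V$ that differ in one index have a decomposable sum, and hence the same eigenvalue. Thus $E$ is multiplication by a scalar $c=c(\alpha,\beta)$.

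*Step 2: a formula for $c$.* Take $y=\epsilon_d$ and $\zeta=\epsilon_0\wedge\dots\wedge\epsilon_{i-1}$. Fix $\sigma$ with labels $a_0<\dots<a_d$, and put $s_q=\tau^{a_q}$. Lagrange interpolation gives

$$\xi_q:=\xi_{\sigma,a_q}(\epsilon_d)=\prod_{l\ne q}(s_q-s_l)^{-1}\ne0 .$$

Let $M\colon F^{d+1}\to V$ send the standard basis vector $e_q$ to $\xi_qu_{a_q}$. Its entries are $M_{pq}=\xi_qs_q^p$. Regard its rows $M_0,\dots,M_d$ as covectors. Put

$$\hat\alpha=\sum_{q_0<\dots<q_i}\alpha(\sigma|\{a_{q_0},\dots,a_{q_i}\})\;e_{q_0}\wedge\dots\wedge e_{q_i},$$

and define $\hat\beta$ likewise. Then $\Phi_\sigma^\alpha(y)$ and $\Phi_\sigma^\beta(y)$ are the images of $\hat\alpha$ and $\hat\beta$ under $M$, and $D_\sigma(y)=\det M$. Taking the coefficient of $y\wedge\zeta$ in $\Theta(y,\zeta)$ gives $c=\sum_\sigma\mu_\sigma c_\sigma$, where

$$c_\sigma=\frac{\langle M_d\wedge M_0\wedge\dots\wedge M_{i-1},\hat\alpha\rangle\ \langle M_i\wedge\dots\wedge M_d,\hat\beta\rangle}{\det(M_0,\dots,M_d)}. \tag{2}$$

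*Step 3: the value at $\tau=\infty$.* Expression (2) is unchanged when a row $M_p$ with $p<d$ is rescaled. Since $\xi_q\sim(-1)^{d-q}s_q^{-q}(s_{q+1}\cdots s_d)^{-1}$, we have

$$\frac{M_{p,q+1}}{M_{pq}}\sim-\Big(\frac{s_{q+1}}{s_q}\Big)^{p-q},\qquad M_{dd}\to1 .$$

Each $s_{q+1}/s_q$ is a positive power of $\tau$. Therefore

$$M_p/M_{pp}\to e_p^*-e_{p+1}^*\quad(p<d),\qquad M_d\to e_d^* .$$

After this rescaling, the denominator in (2) tends to $1$. The second factor of the numerator tends to

$$\langle e_i^*\wedge\dots\wedge e_d^*,\hat\beta\rangle=\beta(\sigma|\{a_i,\dots,a_d\}),$$

and the first factor tends to

$$\langle e_d^*\wedge(e_0^*-e_1^*)\wedge\dots\wedge(e_{i-1}^*-e_i^*),\hat\alpha\rangle. \tag{3}$$

Let $\mathbf 1=e_0+\dots+e_d$. The cocycle condition says that $\mathbf 1\wedge\hat\alpha=0$, so $\hat\alpha$ is divisible by $\mathbf 1$. Hence $\hat\alpha$ is annihilated by every wedge of $i+1$ covectors that vanish on $\mathbf 1$. As $e_d^*-e_i^*$ vanishes on $\mathbf 1$, we may replace $e_d^*$ by $e_i^*$ in (3). The result is $(-1)^i\alpha(\sigma|\{a_0,\dots,a_i\})$.

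By the Alexander–Whitney formula, $c_\sigma\to(-1)^i(\alpha\smile\beta)(\sigma)$. Summing over $\sigma$ completes the proof. ∎

### 2.3. Two dimension counts

Fix $n$ with $0\le n\le d$, and let $W=\operatorname{span}(\epsilon_n,\dots,\epsilon_d)$. This subspace has codimension $n$. By the Vandermonde determinant, $W\cap V_J=0$ whenever $|J|=n$.

So for $|I|=n+1$ the space $W\cap V_I$ is a line. Choose a vector $z_I$ spanning it. All coordinates of $z_I$ in the basis $(u_a)_{a\in I}$ are nonzero. In particular, no $\xi_{\sigma,a}$ vanishes identically on $W$, and hence **no $D_\sigma$ vanishes identically on $W$**.

The next lemma is Chung–Yao interpolation [CY].

**Lemma 3.** *Fix $\sigma$. A form of degree $n+1$ on $W$ that vanishes at $z_I$ for every $(n+1)$-set $I\subset I(\sigma)$ is zero.*

*Proof.* The form $\prod_{a\in I}\xi_{\sigma,a}$ is nonzero at $z_I$ and zero at the other points in question. So evaluation at these $\binom{d+1}{n+1}$ points is surjective. The space of forms of degree $n+1$ in $d+1-n$ variables also has dimension $\binom{d+1}{n+1}$. ∎

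For $0\le q\le n+1$, let $\Omega_q$ be the space of homogeneous polynomial maps $W\to\bigwedge^qV^*$ of degree $n+1-q$. Define $\kappa\colon\Omega_{i+1}\to\Omega_i$ by

$$\langle(\kappa\omega)(y),\zeta\rangle=\langle\omega(y),y\wedge\zeta\rangle .$$

**Lemma 4.** *For $0\le i\le n$, the map $\kappa\colon\Omega_{i+1}\to\Omega_i$ has rank $\binom{d+1}{n+1}\binom ni$.*

*Proof.* Write $V=W\oplus W'$, so $\dim W'=n$. The complex $(\operatorname{Sym}W^*\otimes\bigwedge V^*,\kappa)$ is a tensor product of two complexes. One is the Koszul complex $\operatorname{Sym}W^*\otimes\bigwedge W^*$, whose homology is $F$ in total degree $0$. The other is $\bigwedge (W')^*$, with zero differential.

Since $\bigwedge^{n+1}(W')^*=0$, the part of total degree $n+1$,

$$0\to\Omega_{n+1}\to\dots\to\Omega_0\to0,$$

is exact. Moreover,

$$\dim\Omega_q=\binom{d+1}{q}\binom{d+1-q}{n+1-q}=\binom{d+1}{n+1}\binom{n+1}{q}.$$

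The ranks follow by induction on $i$ and Pascal's rule. ∎

### 2.4. Completing the proof

For each $i\le n$, choose $i$-cocycles $\alpha_{i\nu}$ vanishing on $L$ and $(d-i)$-cocycles $\beta_{i\nu}$, for $1\le\nu\le b_i$, such that

$$\langle\alpha_{i\nu}\smile\beta_{i\nu'},\mu\rangle=\delta_{\nu\nu'} .$$

By Lemma 2, the matrix $\big(c(\alpha_{i\nu},\beta_{i\nu'})\big)_{\nu,\nu'}$ tends to $(-1)^i$ times the identity. It is therefore invertible over $F$.

Choose a complement $\Omega'_{i+1}$ of $\ker\kappa$ in $\Omega_{i+1}$, and put

$$\mathcal V=\bigoplus_{i=0}^n(\Omega'_{i+1})^{b_i}.$$

By Lemma 4, $\dim\mathcal V$ is the right-hand side of (a). For $\omega=(\omega_{i\nu})\in\mathcal V$, define forms of degree $n+1$ on $W$ by

$$g_\sigma(y)=\sum_{i,\nu}\big\langle\omega_{i\nu}(y),\Phi_\sigma^{\alpha_{i\nu}}(y)\big\rangle .$$

For an $n$-cell $\rho$ that is a face of some $d$-cell $\sigma$, put $\lambda_\rho(\omega)=g_\sigma(z_{I(\rho)})$. By (P1), this linear functional does not depend on $\sigma$, and it is zero if $\rho\in L$.

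**Claim.** *If $\lambda_\rho(\omega)=0$ for all such $\rho\notin L$, then $\omega=0$.*

By Lemma 3, the hypothesis gives $g_\sigma=0$ for every $\sigma$. Suppose $\omega\neq0$, and let $i$ be the largest index for which some $\omega_{i\nu}\ne0$. Fix $\nu'\le b_i$ and $\zeta\in\bigwedge^iV$. Multiply $g_\sigma$ by

$$\mu_\sigma\,[\zeta\wedge\Phi_\sigma^{\beta_{i\nu'}}]/D_\sigma ,$$

which is a well-defined rational function on $W$, and sum over $\sigma$. By Lemma 2, the cocycles of degree less than $i$ contribute zero, and we obtain

$$0=\sum_\nu c(\alpha_{i\nu},\beta_{i\nu'})\,\langle\omega_{i\nu}(y),y\wedge\zeta\rangle\qquad(y\in W).$$

This holds for all $\nu'$ and $\zeta$. Since the matrix is invertible, $\kappa\omega_{i\nu}=0$ for all $\nu$. But $\omega_{i\nu}\in\Omega'_{i+1}$, so all $\omega_{i\nu}$ vanish. This contradiction proves the claim.

The claim gives $\dim\mathcal V\le f_n(K)-f_n(L)$, which is (a).

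For (b), restrict to the summand $\Omega'_{n+1}=\Omega_{n+1}=\bigwedge^{n+1}V^*$ that belongs to $\alpha_{n1}$. On it, $\lambda_\rho(\omega)$ is a scalar multiple of $\langle\omega,u_{I(\rho)}\rangle$. By the claim, the vectors $u_{I(\rho)}$ for $n$-cells $\rho\notin L$ span $\bigwedge^{n+1}V$. So there are at least $\binom{d+1}{n+1}$ distinct sets $I(\rho)$. ∎

## 3. Zeros of equivariant maps

Let $G=(\mathbb Z/p)^\ell$ with $p$ prime and $\ell\ge1$. Cohomology in this section has coefficients in $\mathbb F_p$. We use the following standard facts; see [tD, Chapter III] and [Vo].

1. For $p=2$, $H^*(BG)$ is a polynomial algebra on $\ell$ generators of degree 1. For odd $p$, it is a polynomial algebra on $\ell$ generators of degree 2, tensored with an exterior algebra on $\ell$ generators of degree 1.
2. Let $U$ be a real representation of dimension $k$ with $U^G=0$. Its Euler class $e(U)\in H^k(BG)$ is a product of nonzero linear forms in the polynomial generators. In particular, it is not a zero divisor.
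3. For a free $G$-complex $Y$ there is a ring homomorphism $H^*(BG)\to H^*(Y/G)$, natural with respect to $G$-maps. It is injective in degrees at most $d$ if $Y$ is $(d-1)$-connected. It kills $e(U)$ if there is a nowhere-zero $G$-map $Y\to U$.

The join $G^{*m}$ is the simplicial complex on $[m]\times G$ whose faces have pairwise distinct first coordinates. We call these coordinates *labels*. The action of $G$ is free, and the quotient of any invariant subcomplex is a labeled complex. The complex $G^{*(d+1)}$ is $d$-dimensional and $(d-1)$-connected. For $G=\mathbb Z/2$ it is $S^d$ with the antipodal action.

**Proposition 5.** *Let $N\subset G^{*m}$ be an invariant subcomplex admitting a $G$-map $G^{*(d+1)}\to N$. Let $f\colon N\to U$ be a $G$-map, where $U^G=0$ and $1\leq k=\dim U\le d$. Call a face of $N$ active if $f$ has a zero on the closed face.*

*(i) The active $k$-faces have at least $\binom{d+1}{k+1}$ distinct label sets.*

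*(ii) If $p=2$ and $k\le n\le d$, there are at least $R(d,k,n)$ orbits of active $n$-faces, with at least $\binom{d+1}{n+1}$ distinct label sets.*

*Proof.* Let $K=N/G$. The inactive faces form an invariant subcomplex. Let $L$ be its quotient.

Choose $0\ne\gamma\in H^{d-k}(BG)$. Then $e(U)\gamma\ne0$. This class stays nonzero on $G^{*(d+1)}/G$, and hence on $K$ by naturality. Choose $\mu\in H_d(K)$ on which it is nonzero.

The class $e(U)$ vanishes on $L$, so it lifts to $H^k(K,L)$. Thus $b_k\ge1$, and Theorem B(b) gives (i).

If $p=2$, take $\gamma=w^{d-k}$ with $0\ne w\in H^1(BG)$. For $k\le i\le d$, the class $e(U)w^{i-k}$ lifts to $H^i(K,L)$ and pairs nontrivially with $w^{d-i}$. So $b_i\ge1$ for all these $i$, and Theorem B gives (ii). ∎

We apply this to the usual deleted-join test map. Let $r=|G|$, and let $h\colon\Delta\to\mathbb R^{k-1}$ be continuous. A face of $G^{*m}$ is a tuple $(S_g)_{g\in G}$ of pairwise disjoint subsets of $[m]$. A point of this face is given by weights $t_g\ge0$ with sum $1$, together with points $z_g\in\Delta_{S_g}$ for those $g$ with $t_g>0$. Let $f_h$ send this point to the class of

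$$\big(t_g\cdot(1,h(z_g))\big)_{g\in G}\qquad\text{in}\qquad U=\Big(\bigoplus_{g\in G}\mathbb R^k\Big)\Big/\text{diagonal}.$$

Then $f_h$ is a $G$-map, $U^G=0$, and $\dim U=(r-1)k$. A point is a zero exactly when all $t_g$ equal $1/r$ and all $h(z_g)$ coincide. Therefore

$$(S_g)_{g\in G}\text{ is active for }f_h\iff\bigcap_{g\in G}h(\Delta_{S_g})\ne\varnothing. \tag{4}$$

We also use the following consequence of compactness.

**(L)** For a finite family of closed sets in a compact metric space, there is an $\varepsilon>0$ such that any subfamily whose members are all within distance $\varepsilon$ of one point has nonempty intersection.

## 4. Proof of Theorem A

**Lower bounds.** Let $G=\{\pm1\}$. Let $N$ be the nerve of the sets $gA_a$, indexed by $(a,g)\in[m]\times G$. Since $A_a\cap(-A_a)=\varnothing$, it is an invariant subcomplex of $G^{*m}$.

Take $\varepsilon$ as in (L), and consider the functions

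$$y\mapsto\max\{0,\varepsilon-\operatorname{dist}(y,gA_a)\},$$

interpreted as zero when $A_a$ is empty. Divided by their sum, they are the barycentric coordinates of a $G$-map $S^d\to N$.

By (4), the orbits of $n$-faces of $N$ that are active for $f_h$ are exactly the solutions of size $n+1$. Proposition 5(ii) gives both lower bounds.

**Sharpness.** General position means that any $k$ of the vectors $(1,x_a)\in\mathbb R^k$ are linearly independent. Put

$$A_a=\{y\in S^d: y_a\ge(d+1)^{-1/2}\}\quad(a\le d+1),\qquad A_a=\varnothing\quad(a>d+1).$$

This is a Fan cover. The points $(\pm1,\dots,\pm1)/\sqrt{d+1}$ realize every sign pattern on $[d+1]$. So the solutions are exactly the Radon pairs of $x_1,\dots,x_{d+1}$, and their sizes lie between $k+1$ and $d+1$.

Fix an $(n+1)$-subset of $[d+1]$. It has $2^n$ unordered partitions $\{S,T\}$, where an empty part is allowed. A partition fails to be Radon exactly when some linear functional is positive on $(1,x_a)$ for $a\in S$ and negative on $(1,x_a)$ for $a\in T$.

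By Schläfli's formula (see [Co]), $n+1$ linear hyperplanes in general position cut $\mathbb R^k$ into $2\sum_{i<k}\binom ni$ regions. So exactly $\sum_{i=k}^n\binom ni$ of the partitions are Radon. Summing over all $(n+1)$-subsets gives $R(d,k,n)$. ∎

## 5. Selection structures and Tverberg partitions

We recall Soberón's definition [So]. Let $\mathcal K$ be a simplicial complex on a finite set $C$ of colors, and let $\mathcal L$ be a nonempty upward-closed family of subsets of $C$. The pair $(\mathcal K,\mathcal L)$ is a *$d$-admissible selection structure* if every $B\in\mathcal L$ satisfies two conditions:

- The facets of the induced complex $\mathcal K[B]$ are facets of $\mathcal K$.
- For any nonempty finite sets $(D_c)_{c\in B}$, the union of the joins $\ast_{c\in\theta}D_c$ over $\theta\in\mathcal K[B]$ is $(d-1)$-connected.

Examples in [So] include $d+1$ colors without constraints, matroids, and chessboard complexes.

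Let $G=(\mathbb Z/p)^\ell$, $r=|G|$, and $Y=G^{*(d+1)}$. For $(c,a)\in C\times[m]$, let $A_a^c\subset Y$ be closed and let $x_a^c\in\mathbb R^{k-1}$, where $k\geq1$.

A *selection* is a set $P$ of triples $(c,a,g)\in C\times[m]\times G$ whose colors are distinct and form a face of $\mathcal K$, and for which $\bigcap_{(c,a,g)\in P}gA_a^c\ne\varnothing$. It is *Tverberg* if

$$\bigcap_{g\in G}\operatorname{conv}\{x_a^c:(c,a,g)\in P\}\ne\varnothing .$$

**Theorem C.** *Let $(\mathcal K,\mathcal L)$ be $d$-admissible, and suppose that $n=(r-1)k\le d$. Assume that for every $y\in Y$ the set*

$$C(y)=\{c: y\in gA_a^c\text{ for some }a,g\}$$

*belongs to $\mathcal L$.*

*(i) The Tverberg selections of size $n+1$ have at least $\binom{d+1}{n+1}$ distinct projections to $C\times[m]$. Each extends to a Tverberg selection whose colors form a facet of $\mathcal K$.*

*(ii) Suppose also that $x_a^c=x_a$ does not depend on $c$, and that $gA_a^c\cap g'A_a^{c'}=\varnothing$ whenever $g\ne g'$ and $\{c,c'\}$ is an edge of $\mathcal K$. Then at least $\binom{d+1}{n+1}$ distinct $(n+1)$-subsets of $[m]$ are projections of Tverberg selections of size $n+1$. This bound is sharp.*

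The case $d=n$ of (i) gives [So, Theorems 3 and 5]. The covering hypothesis there is equivalent to $C(y)\in\mathcal L$ for all $y$. The additional conclusions there about repeated indices follow directly from the corresponding disjointness hypotheses, because the sets in a selection have a common point.

*Proof.* The selections form an invariant subcomplex $N$ of the join of copies of $G$ indexed by $C\times[m]$. We construct a $G$-map $Y\to N$ by the carrier argument of [So].

Take $\varepsilon$ as in (L) for the sets $gA_a^c$. Take an iterated barycentric subdivision of $Y$ with mesh less than $\varepsilon$. For a closed simplex $\theta$ of this subdivision, let $\Gamma(\theta)$ be the following complex. Its faces are the sets of triples $(c,a,g)$ whose colors are distinct and form a face of $\mathcal K$, and for which each $gA_a^c$ meets $\theta$.

By (L), $\Gamma(\theta)\subset N$. The set of colors $c$ for which some $gA_a^c$ meets $\theta$ contains $C(y)$ for $y\in\theta$, so it belongs to $\mathcal L$. By admissibility, $\Gamma(\theta)$ is $(d-1)$-connected.

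The assignment $\Gamma$ is monotone and equivariant, and $G$ permutes the simplices freely. Since $\dim Y=d$, induction over skeleta, one orbit at a time, gives a $G$-map $Y\to N$ that sends each $\theta$ into $\Gamma(\theta)$.

(i) Apply Proposition 5(i) and (4) to $N$ and the affine map with $h(c,a)=x_a^c$. The representation has dimension $n$, so this gives the count.

To extend a selection $P$, let $y$ be a common point of its sets. Extend its colors to a facet of $\mathcal K[C(y)]$, which is a facet of $\mathcal K$. For each new color $c$, add a triple $(c,a,g)$ with $y\in gA_a^c$. Adding triples preserves the Tverberg property.

(ii) By the disjointness hypothesis, forgetting colors is a simplicial $G$-map $N\to G^{*m}$. Apply Proposition 5(i) and (4) to its image and the affine map with $h(a)=x_a$. Every face of the image is the bijective image of a selection, which gives the count.

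For sharpness, take $m=d+1$ and fix $g_0\in G$. Let $A_a^c$ consist of the points of $Y$ whose barycentric coordinate at the vertex $(a,g_0)$ is at least $1/(d+1)$. The hypotheses hold, and $[m]$ has only $\binom{d+1}{n+1}$ subsets of size $n+1$. ∎

## 6. Alternating patterns

Let $v_a=(1,a,\dots,a^{k-1})\in\mathbb R^k$. Any $k$ of these vectors are independent, and the linear dependence among any $k+1$ of them has alternating signs. Applying Theorem A with $n=k$ to points on the moment curve therefore gives the following.

**Corollary 6.** *For every Fan cover of $S^d$ and every $1\le k\le d$, at least $\binom{d+1}{k+1}$ sequences $a_0<\dots<a_k$ satisfy $\bigcap_j(-1)^jA_{a_j}\ne\varnothing$. This is sharp.*

Now let $E$ be a finite simplicial complex with a free simplicial involution. A *Fan labeling* assigns labels in $\{\pm1,\dots,\pm m\}$ to its vertices, so that antipodal vertices have opposite labels and adjacent vertices do not. A simplex is *alternating* if its labels have distinct absolute values and, when ordered by absolute value, have alternating signs.

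Let $f\colon E\to\mathbb R^k$ be linear on simplices and send a vertex labeled $\pm a$ to $\pm v_a$. By the properties of the $v_a$, a closed $k$-simplex contains a zero of $f$ exactly when it is alternating.

**Corollary 7.** *Suppose that $E$ triangulates a closed $d$-manifold. Let $w\in H^1(E/\pm;\mathbb F_2)$ be the class of the double cover, and suppose $w^k\ne0$, where $k\geq1$. Then every Fan labeling has at least $\binom{d+1}{k+1}$ antipodal pairs of alternating $k$-simplices.*

*Proof.* Numbering the vertex orbits makes $K=E/\pm$ a labeled complex. Let $L$ be the quotient of the subcomplex of simplices on which $f$ has no zero. Then $w^k$ vanishes on $L$, so it lifts to $H^k(K,L)$. By Poincaré duality, $b_k\ge1$ for the fundamental class $\mu$. Apply Theorem B(a) with $n=k$. ∎

This applies to the sphere bundles of [PŽ], where the bound was $d-k+1$. Equality holds for the boundary of the cross-polytope with its standard labeling.

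Finally, for a graph $H$, let $B_0(H)$ be its box complex. Its faces are the sets $(S\times\{+\})\cup(T\times\{-\})$, where $S,T$ are disjoint vertex sets and every vertex of $S$ is adjacent to every vertex of $T$.

**Corollary 8.** *Suppose there is a $\mathbb Z/2$-map $S^{t-1}\to B_0(H)$, and let $2\le s\le t$. In every proper coloring of $H$ by integers, at least $\binom ts$ sets of $s$ colors occur on a copy of $K_{\lceil s/2\rceil,\lfloor s/2\rfloor}$, with the colors in increasing order alternating between its two sides.*

*Proof.* We may assume the colors lie in $[m]$. The coloring induces an equivariant simplicial map $B_0(H)\to\{\pm1\}^{*m}$. Apply Proposition 5(i) to its image and the map $f$ above, with $d=t-1$ and $k=s-1$. An active $k$-face is alternating. Choosing one vertex of each of its colors in a preimage face gives the required subgraph. ∎

The case $s=t$ is the zig-zag theorem of Simonyi and Tardos [ST]. The bound is attained whenever $\chi(H)=t$, for example by optimal colorings of Kneser graphs.
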